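\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp conditions for maximal $L^p$-regularity]{Sharp conditions for maximal $L^p$-regularity of parabolic operators with a dominating potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic operators whose unbounded, time-dependent potential dominates the drift. Geissert, Lorenzi and Schnaubelt proved maximal $L^p$-regularity for them under a lower bound on the divergence of the drift and a smallness condition which degenerates as $p\to\infty$. We identify the threshold below which maximal regularity holds for every $p$ and above which it fails for large $p$. For fixed $p$ we give a less restrictive explicit condition, which is necessary and sufficient in a large range of parameters. The drift may be merely measurable, and for slowly varying potentials no condition on its divergence is needed.
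\end{abstract}

\maketitle

\section{Introduction}

A classical question asks for which potentials $V\ge0$ the relations $u,\Delta u-Vu\in L^p(\R^N)$ imply $Vu\in L^p(\R^N)$. The standard sufficient condition is $|\nabla V|\le\gamma V^{3/2}+K$ with a small $\gamma$. For $p=2$ one can take $\gamma<2$ by \cite{EG}, and for general $p$ the work in \cite{Da,Ok} leads to $(p-1)\gamma^2<4$. If $N=1$ and $p=2$, the better constant $4/\sqrt3$ goes back to Atkinson \cite{At}. Drift terms of size $V^{1/2}$ were treated in \cite{CV,MPRS}. Later work on the autonomous problem has mainly concerned unbounded diffusion, singular coefficients and endpoint cases, see \cite{MPPS,So1,So2}. Reverse H\"older potentials without drift are studied in \cite{AB,CMS,Sh}.

The nonautonomous operator
\begin{equation}\label{L}
\cL u=\Div(a\nabla u)+F\cdot\nabla u-Vu-D_su\qquad\text{on }\R^{1+N}
\end{equation}
was investigated by Geissert, Lorenzi and Schnaubelt \cite{GLS}. After a dilation we may suppose that $\eta_0I\le a\le I$. They compare $V$ with an auxiliary potential $W\le V\le c_1W$ and assume that
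\begin{equation}\label{structure}
\begin{gathered}
|D_sW|\le\beta W^2+K,\qquad|\nabla W|\le\gamma W^{3/2}+K,\\
|F|\le\kappa W^{1/2},\qquad\Div F\ge-\theta W,
\end{gathered}
\end{equation}
where $a\in C^1_b$ and $F,\nabla F$ are continuous. Their Theorem~3.8 gives maximal $L^p$-regularity, with the domain $W^{1,2}_p(\R^{1+N})\cap D(W)$, provided that
\begin{equation}\label{old}
\frac\theta p+(p-1)\Big(\frac{\beta+\gamma\kappa}p+\frac{\gamma^2}4\Big)<1 .
\end{equation}
From this they deduce the domain of the nonautonomous Ornstein--Uhlenbeck operator. As far as we know, \eqref{old} is still the best available condition for this class. It is known to be almost sharp in certain cases \cite[Example~3.7]{MPRS}. However, it fails for large $p$ whenever $\gamma>0$, and it requires $\theta<p$ however slowly $W$ varies.

We remove both restrictions. We allow $a$ to be measurable in time and $F$ to be measurable, and we admit $\theta=\infty$, meaning that nothing is assumed on $\Div F$. Our first result concerns a fixed $p\in(1,\infty)$. For real $k$ put
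\begin{equation}\label{Gamma}
\Gamma(k)=\frac{p-1}p\,k\Big(2-\frac kp\Big)\frac{\gamma^2}4
+\min\Big\{\Big(1-\frac k{2p}\Big)\frac{\gamma\kappa}{\sqrt{\eta_0}},\ \frac{\theta+(p-1)\gamma\kappa}p\Big\}.
\end{equation}
Theorem~\ref{thm-p} shows that \eqref{old} can be replaced by
\begin{equation}\label{new}
\Theta_p:=\frac{p-1}p\,\beta+\max_{k\le N}\Gamma(k)<1 .
\end{equation}
With $n=\min\{N,p\}$ we have
\[
\Theta_p\le\frac\theta p+\frac{p-1}p\Big(\beta+\gamma\kappa+n\Big(2-\frac np\Big)\frac{\gamma^2}4\Big).
\]
So \eqref{old} implies \eqref{new}, and $\Theta_p$ stays bounded as $p\to\infty$.

The number $k$ is the codimension of a set along which $W$ almost blows up. For $a=I$ and $\beta=0$, condition \eqref{new} is \emph{necessary and sufficient} whenever the maximum is attained at an integer $k\in[1,N]$ with $2\theta\ge(2-k)\gamma\kappa$ (Theorem~\ref{thm-sharp}). For instance, if $\beta=\kappa=0$ and $p\ge N$, the exact condition is
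\begin{equation}\label{schr}
\gamma^2<\frac{4p^2}{N(p-1)(2p-N)},
\end{equation}
which reduces to Atkinson's constant for $N=1$ and $p=2$.

Our second result gives the threshold for regularity in all $L^p$-spaces. For $\beta>0$ set
\begin{equation}\label{Lambda}
\begin{gathered}
w(y)=\big(\beta+\tfrac14\gamma^2y^2\big)^{-1/2},\qquad
m(y)=y^{N-1}\exp\Big(-\frac{y^2}4+\kappa\int_0^yw\Big),\\
\Lambda=\Lambda(\beta,\gamma,\kappa)=\inf_{U\ne0}\frac{\int_0^\infty(U'^2+w^2U^2)\,m\,dy}{\int_0^\infty U^2m\,dy}.
\end{gathered}
\end{equation}
Let $a=I$, $N\ge2$ and $\theta\le1$. Then \emph{maximal $L^p$-regularity holds for every $p\in(1,\infty)$ if $\Lambda>1$, and it can fail for all large $p$ if $\Lambda<1$} (Theorems~\ref{thm-all} and~\ref{thm-sharp}). For general $a$ the inequality
\begin{equation}\label{explicit}
\beta+\gamma\kappa+\tfrac N2\gamma^2<1
\end{equation}
suffices, and the bound $1$ cannot be increased if $\beta\kappa=0$. Under either condition no assumption on $\Div F$ is needed for $p\ge1+N/2$. None is needed for any $p$ if $\beta$ and $\gamma$ can be taken arbitrarily small, whatever the size of $\kappa$. As a consequence, the Ornstein--Uhlenbeck theorem of \cite{GLS} is stable under a class of measurable drifts of linear growth (Corollary~\ref{cor-ou}).

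One might expect \eqref{new} to be necessary for every $p$. We show that this is false. For $\beta=\kappa=0$ it is necessary exactly when $p\ge N$ or $p$ is an integer (Theorem~\ref{thm-rigid}). We do not determine the exact condition for fixed $p$ outside the cases just described, and we leave the borderline case $\Lambda=1$ open.

The multiplier $W^{p-1}|u|^{p-2}u$ and the localization at the scale $W^{-1/2}$ are taken from \cite{GLS,MPRS,Ok}. We first replace $1/W$ by an inf-convolution, a regularization familiar from the theory of viscosity solutions. Its one-sided Hessian bound brings in the dimension, much as semiconcavity of the distance function does in Hardy inequalities. The result for all $p$ rests on barriers and on a pointwise bound by a maximal function, in the spirit of \cite{AB,Sh}. The counterexamples develop the usual inverse-square ones, cf.\ \cite{MPRS,MSS}. Theorem~\ref{thm-rigid} uses the classical rigidity of isoparametric functions on $\R^N$.

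\subsection*{Notations}
Points of $\R^{1+N}$ are written $z=(s,x)$, and $\nabla$, $D^2$, $\Div$, $\Delta$ act on $x$. Functions are real, and $\|\cdot\|_p$ is the norm of $L^p(\R^{1+N})$. The space $W^{1,2}_p$ consists of all $u$ with $u,\nabla u,D^2u,D_su\in L^p$. We use the metric $d(z,z')=\max\{|s-s'|^{1/2},|x-x'|\}$ and its balls $B(z,r)$. If $B=B(z,r)$, then $nB=B(z,nr)$. Throughout, $g=\gamma/2$. The numbering of \cite{GLS} is that of the arXiv version.

\section{Reduction to an estimate of the potential term}

We make the following assumptions, with constants $\eta_0,c_0,\gamma>0$, $c_1\ge1$, $\beta,\kappa,K\ge0$ and $\theta\in[0,\infty]$.
\begin{enumerate}[\bf(H1)]
\item $a$ is measurable and symmetric, $\eta_0I\le a\le I$, and $a$ is Lipschitz in $x$, uniformly in $s$.
\item $W\ge c_0$ is locally Lipschitz, $|D_sW|\le\beta W^2+K$ and $|\nabla W|\le\gamma W^{3/2}+K$.
\item $V$ is measurable and $W\le V\le c_1W$.
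\item $F$ is measurable and $|F|\le\kappa W^{1/2}+K$.
\item If $\theta<\infty$, then $\Div F\ge-\theta W-K$ in the sense of distributions.
\end{enumerate}
The case $a\le M^2I$ considered in \cite{GLS} reduces to (H1) by a dilation, which replaces $(\gamma,\kappa,\eta_0)$ by $(M\gamma,\kappa/M,\eta_0/M^2)$. For $1<p<\infty$ let
\[
\D_p=\{u\in W^{1,2}_p(\R^{1+N}):Wu\in L^p(\R^{1+N})\}
\]
with its natural norm. Test functions are dense in $\D_p$ by \cite[Lemma~3.3]{GLS}. We say that $\cL$ has \emph{maximal $L^p$-regularity} if $\lambda-\cL:\D_p\to L^p(\R^{1+N})$ is an isomorphism for all sufficiently large $\lambda$.

For bounded $F$ and $V$ we use the maximum principle and the following facts, valid for all $q\in(1,\infty)$, see \cite{Kr}. The operator $\lambda-\cL:W^{1,2}_q\to L^q$ is invertible for large $\lambda$. The Cauchy problem is well posed in $W^{1,2}_q$ on bounded time intervals. The interior $W^{1,2}_q$-estimates hold, and local solutions of $\cL u=0$ lie in $W^{1,2}_{r,\mathrm{loc}}$ for every $r<\infty$. The constants depend on the coefficients only through $\eta_0$, their bounds and the Lipschitz constant of $a$.

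We call the data \emph{normalized} if $K=0$, $\beta>0$, $W$ is bounded, and $\sum_{i,j,l}|D_la_{ij}|\le\eps\inf W^{1/2}$ for a small parameter $\eps\in(0,1]$. Then $\Div(a\nabla u)$ differs from $\tr(aD^2u)$ by a drift of size at most $\eps W^{1/2}$. Constants $C$ may depend on $N$, $p$, $\eta_0$, $c_1$, $\beta$, $\gamma$, $\kappa$, $\theta$ and on auxiliary parameters, but never on $\sup W$ or on the particular coefficients.

For normalized data put $R=1/W$ and $\rho=R^{1/2}$. Then $|D_sR|\le\beta$ and $|\nabla\rho|\le g$, so that
\[
R(z)\le(\rho(z')+g|x-x'|)^2+\beta|s-s'|.
\]
Hence, for every $t>1$,
\begin{equation}\label{P}
R(z)\le P_{z'}(z):=\frac t{t-1}R(z')+t\big(\beta|s-s'|+g^2|x-x'|^2\big).
\end{equation}
Moreover, $\rho$ is $L$-Lipschitz for $d$, where $L\ge1+g+\sqrt\beta$ is fixed. By \cite[Proposition~A.1]{GLS}, $\R^{1+N}$ is covered by balls
\[
B_j=B(z_j,r_j),\qquad r_j=\rho(z_j)/(100L),
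\]
such that the overlap of the $4B_j$ is bounded in terms of $N$. On $4B_j$ the function $R$ is comparable to $R_j:=R(z_j)$. After a parabolic rescaling of $4B_j$ to unit size, the coefficients are therefore bounded uniformly in $j$. Summing the interpolation inequality and the interior estimate over $j$, we obtain for $u\in W^{1,2}_p$
\begin{align}
\|W^{1/2}\nabla u\|_p&\le C(\|D^2u\|_p+\|Wu\|_p),\label{interp}\\
\|D_su\|_p+\|D^2u\|_p&\le C(\|\cL u\|_p+\|Wu\|_p).\label{local}
\end{align}
Thus everything depends on the inequality
\begin{equation}\label{key}
\|Wu\|_p\le C\|\cL u\|_p,\qquad u\in C_c^\infty(\R^{1+N}).
\end{equation}

\begin{prop}\label{prop-red}
Assume {\rm(H1)--(H5)}. Let $\eps>0$, $\beta'>\beta$, $\gamma'>\gamma$, $\kappa'>\kappa$, and $\theta'>\theta$ or $\theta'=\infty$. Suppose that \eqref{key} holds, with one constant $C$, for all normalized data with the primed constants and the same $a$. If $F=0$, it suffices to consider data without drift. Then $\cL$ has maximal $L^p$-regularity. For large $\lambda$ the resolvent is positive, and it is consistent for any two exponents to which the proposition applies.
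\end{prop}

\begin{proof}
Let $\chi$ be a cutoff function equal to $1$ near $0$, and let $m_n$ be the maximum of $W$ on the support of $\chi(\cdot/n)$. Define $\cL_n$ by
\[
W_n=\min\{W,m_n\},\qquad V_n=VW_n/W,\qquad F_n=\chi(\cdot/n)F.
\]
If $\theta<\infty$, then $\Div F_n\ge-\theta W_n-K-C(\kappa W_n^{1/2}+K)$. Hence there is $\omega\ge1$ such that the data $(a,F_n,V_n+\lambda,W_n+\lambda)$ are normalized with the primed constants for all $n$ and all $\lambda\ge\omega$. By \eqref{interp}--\eqref{key} and density,
\begin{equation}\label{apriori}
\|u\|_{W^{1,2}_p}+\|(W_n+\lambda)^{1/2}\nabla u\|_p+\|(W_n+\lambda)u\|_p\le C\|(\lambda-\cL_n)u\|_p
\end{equation}
on $W^{1,2}_p$. For large $\lambda$ the operator $\lambda-\cL_n$ has a positive inverse which does not depend on $p$. By \eqref{apriori} and the Neumann series, this extends to all $\lambda\ge\omega$.

On each compact set, $\cL_n=\cL$ and $W_n=W$ for large $n$. So a weak limit of $(\lambda-\cL_n)^{-1}f$ belongs to $\D_p$ and solves $(\lambda-\cL)u=f$. By \eqref{interp} and Fatou's lemma, $\cL:\D_p\to L^p$ is bounded. Finally, \eqref{apriori} holds for $\cL$ and $W$ on test functions, hence on $\D_p$, which gives injectivity.
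\end{proof}

\begin{rem}\label{rem-gen}
Suppose in addition that $\Div F\ge-\theta W$ with $\theta<p$, as in \cite{GLS}. Then $\cL+(1-\theta/p)c_0$ is dissipative. By the Lumer--Phillips theorem, $(\cL,\D_p)$ is invertible and generates a positive contraction semigroup. The construction of the associated evolution family in \cite{GLS} uses only that $\D_p$ embeds densely into $C_0(\R,L^p(\R^N))$ and that $\cL(\varphi u)=\varphi\cL u-\varphi'u$ for $\varphi\in C_c^1(\R)$. Thus Theorems~\ref{thm-p} and~\ref{thm-all} below yield the conclusions of \cite[Theorem~3.8]{GLS} in this case.
\end{rem}

\section{Operators with dominating potential for a fixed $p$}

\begin{prop}\label{prop-energy}
Let the data be normalized, with $\Theta_p<1$ and $\eps$ sufficiently small. Then \eqref{key} holds.
\end{prop}

\begin{proof}
\emph{Step 1.} Fix $t>1$ close to $1$ and set $S=\inf_{z'}P_{z'}$. By \eqref{P}, $R\le S\le\frac t{t-1}R$. The function $S$ inherits from the $P_{z'}$ the bounds
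\[
|D_sS|\le t\beta,\qquad|\nabla S|\le\sqrt t\,\gamma S^{1/2},\qquad D^2S\le\tfrac t2\gamma^2I,
\]
the last one in the sense of measures. From now on we write $\beta,\gamma$ for $t\beta,\sqrt t\gamma$. With $X=(WS)^{1/2}\ge1$ and $N'=N+2\eps/\gamma$, we have
\begin{equation}\label{semi}
\Div(a\nabla S)\le\tfrac12N\gamma^2+\eps\gamma X\le\tfrac12N'\gamma^2X^2 .
\end{equation}
Let $\Theta'$ be the number in \eqref{new} for the new constants, with $N'$ in place of $N$. By continuity, $\Theta'<1$ if $t-1$ and $\eps$ are small.

\emph{Step 2.} Take a test function $u$ with $\|u/S\|_p=1$, and put $f=-\cL u$. We introduce the probability measure $d\pi=|u|^pS^{-p}dz$ and, on $\{u\ne0\}$, the fields
\[
\xi=S^{1/2}u^{-1}a^{1/2}\nabla u,\qquad\zeta=S^{-1/2}a^{1/2}\nabla S.
\]
Multiplying $f$ by $|u|^{p-2}uS^{1-p}$ and integrating by parts, we get
\begin{equation}\label{energy}
\int f|u|^{p-2}uS^{1-p}dz\ge\int\Big[VS+\frac{p-1}pD_sS+(p-1)(|\xi|^2-\xi\cdot\zeta)\Big]d\pi-I,
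\end{equation}
where $I=\int|u|^{p-2}uS^{1-p}F\cdot\nabla u\,dz$. For $p<2$, one first uses $(u^2+\delta)^{(p-2)/2}u$ and then lets $\delta\to0$ by Fatou's lemma. This also shows that $\xi\in L^2(\pi)$.

Let $A$, $E$ and $Y$ be the norms of $\xi$, $\zeta$ and $X$ in $L^2(\pi)$. Then $Y\ge1$ and $E\le\bar\gamma:=\gamma Y$. We estimate $I$ directly by (H4), and also by an integration by parts and (H5). This gives
\begin{equation}\label{drift}
I\le\min\Big\{\frac\kappa{\sqrt{\eta_0}}AY,\ \frac{\theta+(p-1)\gamma\kappa}pY^2\Big\}.
\end{equation}
By H\"older's inequality, \eqref{energy} now implies
\begin{equation}\label{energy2}
\|f\|_p\ge\Big(1-\frac{p-1}p\beta\Big)Y^2-(p-1)A(E-A)-I.
\end{equation}
Next we test \eqref{semi} with $|u|^pS^{-p}$. The left side becomes $p\int(|\zeta|^2-\xi\cdot\zeta)\,d\pi$, whence
\begin{equation}\label{constraint}
E(E-A)\le\frac{N'}{2p}\bar\gamma^2 .
\end{equation}

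\emph{Step 3.} Define $k$ by $A=(1-\frac k{2p})\bar\gamma$. If $k\le N'$, then
\[
A(E-A)\le A(\bar\gamma-A)=\frac kp\Big(2-\frac kp\Big)\frac{\gamma^2}4Y^2,
\]
and \eqref{drift} yields $(p-1)A(E-A)+I\le\Gamma(k)Y^2$.

If $k>N'$, then $A<A_0:=(1-\frac{N'}{2p})\bar\gamma$. Put $D=E-A$ and $D_0=\bar\gamma-A_0>0$. Inequality \eqref{constraint} reads $AD+D^2\le A_0D_0+D_0^2$. It gives $AD\le A_0D_0$ if $D\ge D_0$, and the same is obvious if $D<D_0$. So in this case $(p-1)A(E-A)+I\le\Gamma(N')Y^2$.

In both cases \eqref{energy2} shows that $\|f\|_p\ge(1-\Theta')Y^2\ge1-\Theta'$. Since $W\le\frac t{t-1}S^{-1}$, we obtain \eqref{key}.
\end{proof}

The number $\Theta_p$ depends continuously on the constants, so Propositions~\ref{prop-red} and~\ref{prop-energy} give our first main result.

\begin{thm}\label{thm-p}
Let $1<p<\infty$ and assume {\rm(H1)--(H5)}. If $\Theta_p<1$, then $\cL$ has maximal $L^p$-regularity.
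\end{thm}

\section{Operators with dominating potential for all $p$}

In this section we assume that
\begin{equation}\label{out}
\beta+\gamma\kappa+\tfrac N2\gamma^2<1,\qquad\text{or}\qquad a=I,\ \beta>0\ \text{and}\ \Lambda>1.
\end{equation}
With $\mu=\mu(p)=\max\{0,1+N/2-p\}$, we further require
\begin{equation}\label{in}
\mu\big(\beta+\gamma\kappa+(\mu+\tfrac12)\gamma^2\big)<1,\qquad\text{or}\qquad\theta<\infty\ \text{and}\ 2\mu\theta<Np.
\end{equation}
Condition \eqref{in} is void for $p\ge1+N/2$. Since $\mu<N/2$, it also holds whenever $\theta\le p$.

In the next two lemmas the data are normalized and $\eps$ is sufficiently small. The first lemma shows that solutions are small where the potential is large.

\begin{lem}\label{lem-out}
Assume \eqref{out}. There is $\delta>0$ such that every nonnegative solution of $\cL v=0$ in a neighborhood of $\overline{B(z_0,r)}$ satisfies
\[
v(z_0)\le C\,(\rho(z_0)/r)^{2+2\delta}\sup_{B(z_0,r)}v .
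\]
\end{lem}

\begin{proof}
We construct a function $\Phi$ on $\{s\le s_0\}$ which is comparable to $R(z_0)+d(z,z_0)^2$ and satisfies, for some $c>0$,
\begin{equation}\label{barrier}
\cL\Phi\le-cW\Phi,\qquad|\nabla\Phi|^2\le C\Phi .
\end{equation}
In the first case of \eqref{out} take $\Phi=P_{z_0}$. Since $W\Phi\ge1$,
\[
\cL\Phi\le\big[t\big(\beta+\tfrac N2\gamma^2+\gamma(\kappa+\eps)\big)-1\big]W\Phi,
\]
and \eqref{barrier} follows for $t$ close to $1$.

In the second case, Lemma~\ref{lem-SL} provides $t_1>1$ such that $\Lambda=1$ for the constants $(t_1\beta,\sqrt{t_1}\gamma,\kappa_1)$, where $\kappa_1=\sqrt{t_1}\kappa$. Let $U$ be the corresponding eigenfunction. Fix $t\in(1,t_1)$ and set
\[
\tau=s_0-s+\frac{R(z_0)}{\beta(t-1)},\qquad\Phi=\tau\,U\Big(\frac{|x-x_0|}{\sqrt\tau}\Big),\qquad
\sigma_*^{-2}=t_1\big(\beta\tau+g^2|x-x_0|^2\big).
\]
The asymptotics of $U$ give the required size of $\Phi$ and $\nabla\Phi$. Lemma~\ref{lem-SL} also shows that
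\[
-D_s\Phi+\Delta\Phi+\kappa_1\sigma|\nabla\Phi|-\sigma^2\Phi
\]
vanishes for $\sigma=\sigma_*$, and that $\kappa_1|\nabla\Phi|\le2\sigma_*\Phi$. This expression is therefore nonpositive for all $\sigma\ge\sigma_*$. By \eqref{P} we may take $\sigma^2=tW/t_1$. Then $|F|\le\kappa_1\sigma$ and $V\ge\sigma^2+(1-t/t_1)W$, and \eqref{barrier} follows again.

In both cases $W\Phi$ is bounded from below, so that $|\nabla\Phi|^2\le CW\Phi^2$. For small $\delta>0$ we obtain
\[
\cL\Phi^{1+\delta}=(1+\delta)\Phi^\delta\cL\Phi+\delta V\Phi^{1+\delta}+\delta(1+\delta)\Phi^{\delta-1}\langle a\nabla\Phi,\nabla\Phi\rangle\le0 .
\]
On the parabolic boundary of $B(z_0,r)\cap\{s<s_0\}$ we have $\Phi\ge r^2/C$. The maximum principle yields the assertion.
\end{proof}

For a bounded function $h$ with compact support, let $Gh$ be the solution of $-\cL v=h$ which vanishes in the far past. It belongs to $W^{1,2}_r((-\infty,T)\times\R^N)$ for all $r\in(1,\infty)$ and $T\in\R$. The next lemma controls the effect of sources which are concentrated where the potential is large.

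\begin{lem}\label{lem-in}
Let \eqref{in} hold with $q\in(1,\infty)$ in place of $p$. Let $\ell\ge\rho(z_0)/(2L)$, and let $J$ be a finite set of indices with $\ell\le d(z_j,z_0)<2\ell$. For $b_j\ge0$ put $h=\sum_{j\in J}b_j\one_{3B_j}$ and $v=Gh$. Then $\cL v=0$ in $B(z_0,3\ell/4)$, and
\[
\sup_{B(z_0,\ell/2)}v\le C\ell^{2-(N+2)/q}\Big(\sum_{j\in J}|B_j|\,b_j^q\Big)^{1/q}.
\]
\end{lem}

\begin{proof}
We have $\rho\le4L\ell$ on $B(z_0,2\ell)$. In particular $r_j\le\ell/25$, so that $3B_j$ does not meet $B(z_0,3\ell/4)$. Write $\mu=\mu(q)$.

\emph{Case 1: the first condition in \eqref{in} holds.} Let $\Psi_j=(R_j/P_{z_j})^\mu$. We use $WP_{z_j}\ge1$, $|\nabla P_{z_j}|^2\le t\gamma^2P_{z_j}$, and $(\mu+1)\langle ae,e\rangle-\frac12\tr a\le\mu+\frac12$ for unit vectors $e$. These give
\[
\cL\Psi_j\le\big[t\mu\big(\beta+\gamma(\kappa+\eps)+(\mu+\tfrac12)\gamma^2\big)-1\big]W\Psi_j .
\]
The bracket is negative for $t$ close to $1$, and $\Psi_j\ge1/C$ on $3B_j$. By the maximum principle, $G_j:=G(W\one_{3B_j})$ satisfies $G_j\le C\Psi_j$. Hence $G_j\le C(R_j/\ell^2)^\mu$ on $B(z_0,\ell/2)$. Since $-\cL1\ge W$, we also have $\sum_jG_j\le C$. On $B(z_0,\ell/2)$, H\"older's inequality now yields
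\[
v\le C\sum_jG_jR_jb_j\le C\Big(\sum_jG_jR_j^qb_j^q\Big)^{1/q}\le C\ell^2\Big(\sum_j(R_j/\ell^2)^{\mu+q}b_j^q\Big)^{1/q}.
\]
The assertion follows from $\mu+q\ge1+N/2$ and $R_j\le C\ell^2$.

\emph{Case 2: $\mu>0$ and $\theta<r:=Nq/(2\mu)$.} Note that $r>q$ and $r+N/2=(N+2)r/(2q)$. We multiply $-\cL v=h$ by $v^{r-1}$ and integrate over $(-\infty,T)\times\R^N$. By (H5), $(1-\theta/r)\int Wv^r\le\int hv^{r-1}$. H\"older's inequality then gives, uniformly in $T$,
\begin{equation}\label{Lr}
\int Wv^r\le C\int R^{r-1}h^r\le C\sum_jR_j^{r+N/2}b_j^r\le C\Big(\sum_j|B_j|\,b_j^q\Big)^{r/q}.
\end{equation}
By (H3) and (H4) we have $F\cdot\nabla v-Vv\le\kappa^2|\nabla v|^2/(4v)$ where $v>0$. For $n=2+\kappa^2/(4\eta_0)$ it follows that
\[
D_sv^n-\Div(a\nabla v^n)\le0\qquad\text{in }B(z_0,3\ell/4).
\]
This inequality no longer contains $F$ or $V$. Moser's local bound for nonnegative subsolutions holds with every positive exponent, see \cite[Chapter~VI]{Li}. We apply it with the exponent $r/n$ and get
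\[
\sup_{B(z_0,\ell/2)}v^r\le C\ell^{-N-2}\int_{B(z_0,3\ell/4)}v^r\le C\ell^{-N}\int_{B(z_0,3\ell/4)}Wv^r .
\]
Since $-N/r=2-(N+2)/q$, the assertion follows from \eqref{Lr}.
\end{proof}

\begin{thm}\label{thm-all}
Assume {\rm(H1)--(H5)} and \eqref{out}. Then $\cL$ has maximal $L^p$-regularity for every $p\in(1,\infty)$ satisfying \eqref{in}. In particular, this is so
\begin{enumerate}[(a)]
\item for all $p\ge1+N/2$, with no condition on $\Div F$;
\item for all $p>1$ with $p\ge\theta$;
\item for all $p>1$, with no condition on $\Div F$, if $\frac N2\big(\beta+\gamma\kappa+\frac{N+1}2\gamma^2\big)\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions \eqref{out} and \eqref{in} persist when the constants are slightly increased. For the condition $\Lambda>1$ this follows from Lemma~\ref{lem-SL}(b) if $\kappa>0$, and from Lemma~\ref{lem-SL}(a) if $\kappa=0$. By Proposition~\ref{prop-red}, it is enough to prove \eqref{key} for normalized data. Fix $q\in(1,p)$ so close to $p$ that \eqref{in} holds for $q$.

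\emph{Step 1.} Let $u$ be a test function and $f=-\cL u$. Write $f$ as a finite sum of functions $f_j$ which are restrictions of $f$ to disjoint subsets of the $B_j$. Put $b_j=|B_j|^{-1/q}\|f_j\|_q$.

Let $\cL^j$ be obtained from $\cL$ by setting $F=0$ and $V=0$ outside $4B_j$. Solve $-\cL^jv_j=f_j$ on the time interval of $4B_j$, with initial value $0$. By scaling and interior regularity,
\[
\|v_j\|_p\le Cr_j^2\|f_j\|_p,\qquad r_j^{-2}|v_j|+r_j^{-1}|\nabla v_j|\le Cb_j\quad\text{on }3B_j\setminus2B_j.
\]
Take standard cutoff functions $\chi_j$ with $\one_{2B_j}\le\chi_j\le\one_{3B_j}$, and set $u_1=\sum_j\chi_jv_j$. The bounded overlap gives $\|Wu_1\|_p\le C\|f\|_p$. The function $u-u_1$ has compact support, and
\[
-\cL(u-u_1)=\sum_j[\cL,\chi_j]v_j .
\]
Consequently $|u-u_1|\le CGh$, where $h=\sum_jb_j\one_{3B_j}$.

\emph{Step 2.} Fix $z_0$ and let $H=(\mathscr M|f|^q)^{1/q}(z_0)$, where $\mathscr M$ is the Hardy--Littlewood maximal operator for the metric $d$. Put $\ell_i=2^i\rho(z_0)/(2L)$ for $i\ge0$. We split $h=h_*+\sum_{i\ge0}h_i$, where $h_*$ contains the terms with $d(z_j,z_0)<\ell_0$ and $h_i$ those with $\ell_i\le d(z_j,z_0)<2\ell_i$.

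For the terms in $h_*$, the radius $r_j$ is comparable to $\rho(z_0)$, and so $b_j\le CH$. Thus $h_*\le CHR(z_0)W$, and $Gh_*\le CHR(z_0)$ by the maximum principle.

For the terms in $h_i$ we have $B_j\subset B(z_0,3\ell_i)$, so that $\sum|B_j|b_j^q\le C\ell_i^{N+2}H^q$. Lemma~\ref{lem-in} gives $Gh_i\le C\ell_i^2H$ on $B(z_0,\ell_i/2)$. Lemma~\ref{lem-out} improves this to
\[
Gh_i(z_0)\le C2^{-2\delta i}HR(z_0).
\]
Summing over $i$, we find $W\,Gh\le C(\mathscr M|f|^q)^{1/q}$ everywhere. Since $\mathscr M$ is bounded on $L^{p/q}$, estimate \eqref{key} follows.
\end{proof}

\begin{cor}\label{cor-slow}
Assume {\rm(H1)}, {\rm(H3)} and {\rm(H4)}. Suppose that for all $\beta,\gamma>0$ condition {\rm(H2)} holds with some $K$. Then $\cL$ has maximal $L^p$-regularity for every $p\in(1,\infty)$.
\end{cor}

We apply this to the operator
\[
\mathscr G=\tfrac12\tr(Q(s)D^2)-\langle B(s)x,\nabla\rangle-D_s
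\]
under \cite[Hypothesis~2.1]{GLS}. That is, $Q\in C^1_b$ is uniformly positive definite, $B\in C_b$, and the evolution operator $U$ of $B$ satisfies $\|U(r,s)\|\le C_0e^{-\omega(s-r)}$ for $s\ge r$ and some $\omega>0$. Let $\mu_s$ be the centered Gaussian measure with covariance $Q_s=\int_s^\infty U(s,r)Q(r)U^*(s,r)\,dr$, and let $d\nu=d\mu_s\,ds$.

\begin{cor}\label{cor-ou}
Let $1<p<\infty$ and $\sigma<1-1/p$. Let $b$ be a measurable vector field with
\[
|b(s,x)|\le C(1+|x|),\qquad\langle b(s,x),Q_s^{-1}x\rangle\le\frac\sigma2\,|Q(s)^{1/2}Q_s^{-1}x|^2+C.
\]
Then $\lambda-\mathscr G-b\cdot\nabla:W^{1,2}_p(\R^{1+N},\nu)\to L^p(\R^{1+N},\nu)$ is an isomorphism for large $\lambda$.
\end{cor}

\begin{proof}
Let $M_p$ be the multiplication by $\exp(\frac1{2p}\langle Q_s^{-1}x,x\rangle)$. By the computation in \cite[Section~2]{GLS}, $M_p^{-1}(\mathscr G+b\cdot\nabla)M_p$ has the form \eqref{L} with $a=Q/2$, $|F|\le C(1+|x|)$ and
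\[
V=\frac{p-1}{2p^2}|Q(s)^{1/2}Q_s^{-1}x|^2-\frac1{2p}\tr(Q(s)Q_s^{-1})-\frac1p\langle b,Q_s^{-1}x\rangle .
\]
The matrices $Q_s$ and $Q_s^{-1}$ are uniformly bounded by \cite[Lemma~2.2]{GLS}. After adding a constant to $V$ and dilating, we can apply Corollary~\ref{cor-slow} with $W=c(1+|x|^2)$ for a small $c>0$. By \cite[Lemma~3.10]{GLS}, $M_p$ maps $\D_p$ isomorphically onto $W^{1,2}_p(\R^{1+N},\nu)$.
\end{proof}

\section{Optimality of the conditions}

In this section $a=I$ and $\eta_0=1$. We call $(\beta,\gamma,\kappa,\theta)$ \emph{$p$-admissible} if every operator satisfying (H2)--(H5) with these constants, and with any $c_0,c_1,K$, has maximal $L^p$-regularity.

\begin{thm}\label{thm-sharp}
\begin{enumerate}[(a)]
\item Let $\beta=0$, and let $k\in\{1,\dots,N\}$ satisfy $2\theta\ge(2-k)\gamma\kappa$. If $\Gamma(k)\ge1$, the constants are not $p$-admissible. Hence, if the maximum in \eqref{new} is attained at such a $k$, they are $p$-admissible if and only if $\Theta_p<1$.
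\item Let $\beta>0$ and $\Lambda<1$. If $N=1$, let also $2\theta\ge\gamma\kappa$. Then the constants are not $p$-admissible for any $p\ge(N+2)/(2-2\Lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
Maximal regularity implies that $\|Wu\|_p\le C\|(\lambda-\cL)u\|_p$ on $\D_p$ for some $\lambda$. We contradict this inequality.

(a) Write $x=(x',x'')\in\R^k\times\R^{N-k}$. For $0\le\eps\le1$ put
\[
W_\eps=(g^2|x'|^2+\eps)^{-1},\qquad F_\eps=\kappa gW_\eps\,(x',0),\qquad V_\eps=\Gamma(k)W_\eps,
\]
and let $\cL_\eps$ be the corresponding operator. For $\eps>0$ we have
\[
|\nabla W_\eps|\le\gamma W_\eps^{3/2},\qquad|F_\eps|\le\kappa W_\eps^{1/2},\qquad\Div F_\eps\ge(k-2)\kappa gW_\eps\ge-\theta W_\eps .
\]
Let $\alpha=2-k/p$. By the assumption on $\theta$,
\[
\Gamma(k)=\alpha(\alpha+k-2)g^2+\alpha\kappa g,
\]
which means that $\cL_0|x'|^\alpha=0$ for $x'\ne0$. Take nonzero test functions $\varphi$ on $(-2,-1)$ and $\psi$ on $\R^{1+N-k}$, and set
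\[
u_j=\psi(s,x'')\,|x'|^\alpha\varphi(j^{-1}\log|x'|),\qquad j\in\N.
\]
Since $p(\alpha-2)=-k$, we get $\|W_0u_j\|_p=cj^{1/p}$ with $c>0$, while
\[
\|u_j\|_p+\|\cL_0u_j\|_p\le C(1+j^{1/p-1}).
\]
The support of $u_j$ is compact and avoids $\{x'=0\}$. So we can choose $\eps_j>0$ such that $\|W_{\eps_j}u_j\|_p\to\infty$ and $\|\cL_{\eps_j}u_j\|_p$ stays bounded.

It remains to combine these operators. Let $\chi(x')$ be a cutoff function which equals $1$ for $|x'|\le1$ and is supported in $\{|x'|<2\}$. On the strip $\{|x'-5je_1|<2\}$, let $W$ and $F$ be the translates of $\chi W_{\eps_j}+1-\chi$ and $\chi F_{\eps_j}$. Outside the strips let $W=1$ and $F=0$. Put $V=\Gamma(k)W$. The cutoffs only affect the constant $K$, uniformly in $j$. So (H2)--(H5) hold, and the translates of the $u_j$ give the contradiction.

(b) Now take
\[
V_\eps=W_\eps=\big(\beta(|s|+\eps)+g^2|x|^2\big)^{-1},\qquad F_\eps=\kappa W_\eps^{1/2}x/|x|.
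\]
Conditions (H2)--(H4) hold with $K=0$ on bounded sets. Moreover, $\Div F_\eps\ge0$ if $N\ge2$, and $\Div F_\eps\ge-\kappa gW_\eps$ if $N=1$. Let $U$ be the eigenfunction from Lemma~\ref{lem-SL}. For $s\le0$ and $\tau=\eps-s$, the function $\Phi_\eps=\tau^\Lambda U(|x|/\sqrt\tau)$ solves $\cL_\eps\Phi_\eps=0$ and is comparable to $(\tau+|x|^2)^\Lambda$.

Multiply $\Phi_\eps$ by a cutoff function in $x$ which equals $1$ for $|x|\le2$, and continue the product to $s>0$ by solving the Cauchy problem for $\cL_\eps$. The resulting function $v_\eps$ solves $\cL_\eps v_\eps=0$ in $B(0,1)$. By the maximum principle it is bounded there, uniformly in $\eps$.

Let $\psi\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$, and put $u_\eps=\psi v_\eps$. Outside $B(0,1/4)$ the coefficients are uniformly bounded. Interior estimates thus show that $\|u_\eps\|_p+\|\cL_\eps u_\eps\|_p\le C$. On the other hand,
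\[
\|W_\eps u_\eps\|_p^p\ge c\int_{B(0,1/2)\cap\{s<0\}}(\eps+|s|+|x|^2)^{-p(1-\Lambda)}dz\longrightarrow\infty\qquad(\eps\to0),
\]
because $2p(1-\Lambda)\ge N+2$. We combine the operators with $\eps_j=1/j$ as in (a), now using cutoff functions on the balls $B((0,5je_1),2)$.
\end{proof}

\begin{rem}
The function $\Gamma$ is concave, and its maximum is easily located. For $\beta=0$, the equivalence in (a) applies in the following cases:
\begin{itemize}
\item $\kappa=0$, and $p\ge N$ or $p\in\N$, with $k=\min\{N,p\}$; this includes \eqref{schr};
\item $p\ge N\ge2$, $\kappa\le\gamma(p-1)(p-N)/p$ and any $\theta\in[0,\infty]$, with $k=N$;
\item $p\ge N=2$, $\theta=0$ and any $\kappa$, with $k=2$.
\end{itemize}
For $N\ge2$ we have $\Gamma(N)\to\gamma\kappa+N\gamma^2/2$ as $p\to\infty$. So \eqref{explicit} is sharp if $\beta=0$. It is sharp if $\kappa=0$ by (b) and Lemma~\ref{lem-SL}(a).
\end{rem}

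For $\beta=\kappa=0$, only non-integer exponents $p<N$ remain. Here $\Theta_p=(p-1)\gamma^2/4$, and the classical bound turns out not to be optimal.

\begin{thm}\label{thm-rigid}
Let $1<p<N$ and $p\notin\N$. There is $\delta=\delta(N,p)>0$ such that $(\beta,\gamma,0,\theta)$ is $p$-admissible whenever $\beta<\delta$ and $(p-1)\gamma^2/4<1+\delta$.
\end{thm}

\begin{proof}
A bounded drift is absorbed by \eqref{apriori} for large $\lambda$, so let $F=0$. By Proposition~\ref{prop-red} we have to prove \eqref{key} for normalized data with $\beta\le\delta$ and $|(p-1)g^2-1|\le\delta$. We may take $V=W$, since by the maximum principle $|u|$ is dominated by the solution with potential $W$ and source $|\cL u|$. The constant $L$ is fixed uniformly for $\delta\le1$.

Let $f=-\cL u$, $d\pi=|Wu|^pdz$, and
\[
\cE(B)=\int_B\Big(\Big|\frac{\rho\nabla u}u-\nabla\rho\Big|^2+g^2-|\nabla\rho|^2\Big)d\pi .
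\]
We use \eqref{energy} with $S=R$, so that $\zeta=2\nabla\rho$. Completing the square gives
\begin{equation}\label{deficit}
(p-1)\,\cE(\R^{1+N})\le\|f\|_p\|Wu\|_p^{p-1}+2\delta\|Wu\|_p^p .
\end{equation}
We claim that for each $\sigma>0$ there is $C_\sigma$ such that, for all sufficiently small $\delta$,
\begin{equation}\label{claim}
\pi(B_j)\le\sigma\pi(2B_j)+C_\sigma\big(\cE(2B_j)+\|f\|_{L^p(2B_j)}^p\big).
\end{equation}
Granting this, we fix $\sigma$ small in terms of the overlap and sum over $j$. We obtain $\|Wu\|_p^p\le C(\cE(\R^{1+N})+\|f\|_p^p)$ with $C$ independent of $\delta$. For small $\delta$, estimate \eqref{deficit} then yields \eqref{key}.

Suppose that \eqref{claim} fails. After rescaling, we find a fixed ball $B$ and sequences $u_n,\rho_n$ with $\rho_n=1$ at the center of $B$ and
\[
\pi_n(2B)=1,\qquad\pi_n(B)\ge\sigma,\qquad\cE_n(2B)+\|f_n\|_{L^p(2B)}\to0,
\]
while $\beta_n\to0$ and $g_n\to g:=(p-1)^{-1/2}$. We pass to a subsequence. Then $\rho_n$ converges uniformly to a positive function $\rho=\rho(x)$. By the interior estimates, $u_n\to u$ and $\nabla u_n\to\nabla u$ in $L^p_{\mathrm{loc}}(2B)$ and almost everywhere. The limit is continuous, does not vanish identically, and solves $D_su=\Delta u-\rho^{-2}u$.

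Since $\cE_n(2B)\to0$, we may assume that $\nabla\rho_n\to\rho\nabla u/u$ and $|\nabla\rho_n|\to g$ almost everywhere on $\{u\ne0\}$. On a small cylinder in this set it follows that $u=c(s)\rho(x)$ and $|\nabla\rho|=g$. The equation for $u$ becomes $\Delta\rho=\rho^{-1}+c_2\rho$ with a constant $c_2$. In particular, $\rho$ is smooth.

Now differentiate $|\nabla\rho|^2=g^2$ twice. Along the line $x+t\nabla\rho(x)/g$ we have $\rho=\rho(x)+gt$, and the matrix $H=D^2\rho/g$ solves $H'=-H^2$. If $h_1,\dots,h_l$ are the nonzero eigenvalues of $H(0)$, then
\[
g\sum_{i=1}^l\frac{h_i}{1+th_i}=\frac1{\rho(x)+gt}+c_2(\rho(x)+gt)
\]
for small $t$. This is an identity of rational functions. Letting $t\to\infty$, we get first $c_2=0$ and then $l=g^{-2}=p-1$. This contradicts $p\notin\N$.
\end{proof}

The possible gain is small. Let $\gamma_*$ be the supremum of the $p$-admissible $\gamma$ for $\beta=\kappa=0$ and non-integer $p<N$. Theorem~\ref{thm-rigid}, and Theorem~\ref{thm-sharp}(a) with an integer $k$ nearest to $p$, give
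\[
\frac4{p-1}<\gamma_*^2\le\frac4{p-1}\Big(1-\frac1{4p^2}\Big)^{-1}.
\]

\appendix
\section{A Sturm--Liouville problem}

Let $\beta,\gamma>0$ and $\kappa\ge0$. With $w$ and $m$ from \eqref{Lambda}, we consider
\[
\cB U=m^{-1}(mU')'-w^2U=U''+\Big(\frac{N-1}y+\kappa w-\frac y2\Big)U'-w^2U .
\]

\begin{lem}\label{lem-SL}
There is a positive solution $U\in C^2([0,\infty))$ of $\cB U=-\Lambda U$ with $U'(0)=0$ and $U'\ge0$. As $y\to\infty$, it satisfies $U\sim y^{2\Lambda}$ and $U'=O(y^{2\Lambda-1})$. Moreover, the following assertions hold.
\begin{enumerate}[(a)]
\item Condition \eqref{explicit} implies $\Lambda>1$. If $\kappa=0$, then $\Lambda-1$ has the sign of $1-\beta-N\gamma^2/2$.
\item The map $t\mapsto\Lambda(t\beta,\sqrt t\gamma,\sqrt t\kappa)$ is continuous and strictly decreasing, and tends to $0$ as $t\to\infty$.
\item If $\Lambda=1$, then $\kappa U'\le2wU$.
\end{enumerate}
\end{lem}

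\begin{proof}
Since $m'/m=-y/2+O(1)$ at infinity, the form in \eqref{Lambda} has compact resolvent. Its ground state $U$ is positive, and it is $C^2$ as a radial function on $\R^N$. In the variable $y^2/4$ the equation has an irregular singularity of rank one at infinity. By \cite[Chapter~7]{Ol} it has two solutions which behave like $y^{2\Lambda}$ and like $e^{y^2/4}$ times a power of $y$, and these asymptotics can be differentiated. Only the first solution is square integrable against $m$.

The function $mU'$ vanishes at $0$ and at $\infty$. Its derivative $m(w^2-\Lambda)U$ is first positive and then negative. Hence $U'\ge0$.

(a) For $P=w^{-2}=\beta+g^2y^2$ one computes
\[
\cB P+P=\beta+\tfrac N2\gamma^2+\gamma\kappa\,gyw-1 .
\]
Integrating against $Um$, we obtain
\begin{equation}\label{test}
(1-\Lambda)\int_0^\infty PUm\,dy=\int_0^\infty\big(\beta+\tfrac N2\gamma^2+\gamma\kappa\,gyw-1\big)Um\,dy .
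\end{equation}
Since $0\le gyw\le1$, assertion (a) follows.

(b) The scaling leaves $m$ unchanged and replaces the bounded function $w^2$ by $w^2/t$. The assertion is then clear from \eqref{Lambda} and the existence of a minimizer.

(c) We may assume $\kappa>0$. By \eqref{test} we have $g<1$. The function $Z=\exp(\frac2\kappa\int_0^yw)$ grows polynomially. So $J=m(Z'U-ZU')$ satisfies $J(0)\ge0$ and $J(\infty)=0$. Further, $J'=mU(\cB Z+Z)=mUZw^2T$, where
\[
T=1+\frac4{\kappa^2}-\frac{2g^2yw}\kappa+\frac{2(N-1)}{\kappa yw}+P-\frac{y\sqrt P}\kappa .
\]
If $\kappa g\ge1$, then $P\ge y\sqrt P/\kappa$ and $1+4/\kappa^2\ge4/\kappa\ge2g^2yw/\kappa$, so that $T\ge0$. If $\kappa g<1$, then $T$ is nonincreasing, because $yw$ is increasing and
\[
\Big(P-\frac{y\sqrt P}\kappa\Big)'=2g^2y-\frac1\kappa\Big(\sqrt P+\frac{g^2y^2}{\sqrt P}\Big)\le2g^2y-\frac{2gy}\kappa\le0 .
\]
In both cases $J'$ changes sign at most once, and then from positive to negative. Therefore $J\ge0$, that is, $U'/U\le Z'/Z=2w/\kappa$.
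\end{proof}

\end{document}
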